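\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\trcl}{trcl}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Qp}[1]{\llbracket #1 \rrbracket}
\newcommand{\ap}[1]{\langle #1 \rangle}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}

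\title{\textsc{Splitting Antichains\\and Transposing Tables}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Audrito, Steila and Viale which characterizes the strongness of a generic ultrapower by antichain splitting. The proof applies \L o\'s's Theorem to a transposed table, and uses normality once. The same device yields the characterization of closure by antichain guessing, and the lifting of a system of filters through a ${<}\kappa$-cc forcing.
\end{abstract}

\tableofcontents

\section{Introduction}

A generic large cardinal axiom asks for an elementary embedding $j:V\to M$ defined in a forcing extension $V[G]$. Such embeddings are usually obtained by forcing with an ideal, a tower of ideals or an ideal extender (see \cite{foreman, larson, claverie}). One would then like to tell, from the combinatorics of that object in $V$, how much of $V[G]$ is captured by $M$.

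Audrito and Steila \cite{AS} addressed this problem for $\CCC$-systems of filters, a notion which covers all three kinds of objects. Their main new characterization, obtained jointly with Viale, is the following.

\begin{theorem*}[{\cite[Theorem 3.24]{AS}}]
The generic ultrapower by a ${<}\gamma$-directed $\CCC$-system of filters $\SS$ contains $\PPP^{V^\SS}(\mu)$ for all $\mu<\gamma$ iff $\SS$ is ${<}\gamma$-splitting.
\end{theorem*}

In \cite{AS} a ${<}\gamma$-directed system is understood to have domains of every size below $\gamma$ (see the proofs of Proposition 2.13 and Theorem 3.9 there). This is automatic unless there is a largest domain, and Example \ref{ex:size} shows that the theorem is false without it. We shall state this convention as a hypothesis. No other use of ${<}\gamma$-directedness is needed.

The original proof, which is the only one known to us, first represents the ordinals below $\gamma$ by functions on a common space. This step relies on the normality of the generic system of ultrafilters and on canonical representatives, which are computed by $\in$-induction. Each implication is then proved by its own construction involving these functions.

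In this paper we dispense with the representing functions, by looking at the coordinate $j(\alpha)$ rather than $\alpha$. A function $w:O\to{}^\mu2$ is a table of zeros and ones. Read by rows, it represents an element $[w]$ of the ultrapower. Read by columns, it is a $\mu$-sequence of partitions of $O$. By \L o\'s's Theorem, $[w](j(\alpha))$ tells which piece of the $\alpha$-th partition lies in $G$. Splitting says exactly that every function from $\mu$ to $2$ in $V[G]$ is obtained in this way. Both implications thus follow together from the fact that $j\res\mu\in M$.

The ingredients have a long history. The argument for $j\res\mu\in M$ is the usual one for normal fine ideals. Gluing functions along a disjoint refinement of an antichain is the classical way to obtain closed ultrapowers from saturated or presaturated ideals and towers (see \cite{foreman, larson}). The columns of a table already occur in one direction of the proof of the closure theorem \cite[Theorem 3.28]{AS}. Our contribution is to use them in both directions and for both theorems, in place of the machinery described above.

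Section \ref{sec:systems} recalls the definitions and proves that $j\res\mu\in M$. The main theorem is proved in Sections \ref{ssec:tables} and \ref{ssec:strong}. Sections \ref{ssec:closure} and \ref{ssec:lifting}, on which it does not depend, treat the closure theorem and the lifting theorem of \cite{AS} in the same way. No result of \cite{AS} is assumed.

\subsection{Notation}

We write $f[A]$ for the pointwise image of $A$, and ${}^\mu D$ for the set of total functions from $\mu$ to $D$. To force with a boolean algebra is to force with its nonzero elements, and we identify forcing notions with the same completion. For an antichain $\AAA$ and a condition $B$, we let $\AAA\res B=\{A\wedge B: A\in\AAA\}\setminus\{\0\}$. Background on forcing can be found in \cite{jech}. Results of \cite{AS} are numbered as in its arXiv version.

\section{Systems of filters}\label{sec:systems}

The following notions are taken from \cite[Section 2]{AS}.

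\begin{definition}
A \emph{directed set of domains} is a nonempty set $\CCC$, closed under subsets and finite unions, whose union is transitive. Its \emph{length} is its rank. It is \emph{${<}\gamma$-directed} iff it is closed under unions of fewer than $\gamma$ sets.

For $a\in\CCC$, the space $O_a$ consists of the maps $\pi_N\res(a\cap N)$, where $N\subseteq\trcl(a)$ is extensional and $\pi_N$ is its Mostowski collapse. For $a\subseteq b$, the projection $\pi_{ba}:O_b\to O_a$ sends $f$ to $f\res a$.
\end{definition}

Notice that the members of $O_a$ are injective partial functions on $a$.

\begin{definition}
A \emph{$\CCC$-system of filters} is a family $\SS=\ap{F_a:a\in\CCC}$, where $F_a$ is a proper filter on $O_a$ with dual ideal $I_a$, which has the following properties.
\begin{enumerate}
\item \emph{(Fineness)} If $x\in a$, then $\{f\in O_a:x\in\dom(f)\}\in F_a$.
\item \emph{(Compatibility)} If $a\subseteq b$ and $A\subseteq O_a$, then $A\in F_a$ iff $\pi_{ba}^{-1}[A]\in F_b$.
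\item \emph{(Normality)} Let $A\subseteq O_a$ be $I_a$-positive. Let $u:A\to V$ be \emph{regressive}, i.e.\ for each $f\in A$ there is $x\in\dom(f)$ with $u(f)\in f(x)$ or $u(f)=f(x)$. Then there are $b\supseteq a$ in $\CCC$, $y\in b$ and an $I_b$-positive $B\subseteq\pi_{ba}^{-1}[A]$ such that $u(f\res a)=f(y)$ for all $f\in B$.
\end{enumerate}
\end{definition}

We identify $A\subseteq O_a$ with $\pi_{ba}^{-1}[A]$, and a function $u$ on $O_a$ with $u\circ\pi_{ba}$. Thus finitely many sets and functions can always be placed on the same $O_b$. By compatibility the algebras $\PPP(O_a)/I_a$ form a directed system. Forcing with $\SS$ means forcing with its direct limit. We write $\leq$ for the order of this algebra and use the same letter for a set and its class. As in any boolean algebra, $B$ forces $A\in\dot G$ iff $B\leq A$.

\subsection{The generic ultrapower}

Let $G$ be $V$-generic for $\SS$. The ultrapower $M=\Ult(V,G)$ consists of the classes $[u]$ of the functions $u:O_a\to V$ in $V$, for $a\in\CCC$, with equality and membership taken modulo $G$. \L o\'s's Theorem states that
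\[
M\models\phi([u_1],\dots,[u_n])\iff\{f:\phi(u_1(f),\dots,u_n(f))\}\in G.
\]
It holds by the usual induction on $\phi$, since $G$ is an ultrafilter and witnesses can be chosen in $V$. Fineness and normality play no role in it. The constant functions give an elementary map $j:V\to M$.

We do not assume that $M$ is well-founded, and we identify its well-founded part with a transitive class. A sequence $s:\mu\to M$ is said to belong to $M$ iff $\mu$ is in the well-founded part and $M$ has a function on $\mu$ with the same values as $s$.

\begin{lemma}\label{lem:restriction}
Let $\mu$ be an ordinal. If $\CCC$ has a domain of size at least $|\mu|$, then $j\res\mu\in M$.
\end{lemma}
\begin{proof}
Fix distinct elements $x_\alpha$, for $\alpha<\mu$, of a domain $a$. For $f\in O_a$ let
\[
z(f)=\{\alpha<\mu:x_\alpha\in\dom(f)\}.
\]
By fineness, $j(\alpha)\in[z]$ for all $\alpha<\mu$. Conversely, let $[u]\in[z]$, so that $A=\{f:u(f)\in z(f)\}$ is in $G$. On any positive subset of $A$ the map $f\mapsto f(x_{u(f)})$ is regressive. Hence on a smaller positive set it agrees with $f\mapsto f(y)$ for a fixed $y$. Since each $f$ is injective, on that set $x_{u(f)}=y$, so $u$ is constant there. By density, $[u]=j(\alpha)$ for some $\alpha<\mu$.

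Thus $[z]$ is a set of ordinals of $M$ whose elements are exactly the $j(\alpha)$ for $\alpha<\mu$. Its order type in $M$ is therefore well-founded and equal to $\mu$, and its increasing enumeration in $M$ is $j\res\mu$.
\end{proof}

\section{Generic large cardinals}

Unless otherwise stated, $\SS$, $G$, $M$ and $j$ are as in the previous section. An assertion that the ultrapower has some property means that this is forced by $\1$.

\subsection{Tables}\label{ssec:tables}

\begin{definition}
Let $\mu>0$ be an ordinal and $D\in V$ be nonempty. A \emph{table} is a function $w:O_b\to{}^\mu D$ in $V$, for some $b\in\CCC$. Its $\alpha$-th \emph{column} is the partition of $O_b$ into the (possibly empty) sets
\[
W_{\alpha,d}=\{f\in O_b:w(f)(\alpha)=d\},\qquad d\in D.
\]
We say that $w$ \emph{reads} a function $t:\mu\to D$ in $V[G]$ iff $W_{\alpha,t(\alpha)}\in G$ for all $\alpha<\mu$. We say that $t$ is \emph{readable} iff some table reads it.
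\end{definition}

Every $\mu$-sequence in $V$ of $D$-indexed partitions of $O_b$ is the sequence of columns of a table.

\begin{lemma}\label{lem:readable}
Assume that $j\res\mu\in M$. Then $t:\mu\to D$ is readable iff $j\circ t\in M$.
\end{lemma}
\begin{proof}
By \L o\'s's Theorem, the elements of $j({}^\mu D)$ are exactly the classes of tables, and
\begin{equation}\label{eq:transpose}
W_{\alpha,d}\in G\iff[w](j(\alpha))=j(d).
\end{equation}
So $t$ is readable iff $y\circ(j\res\mu)=j\circ t$ for some $y\in j({}^\mu D)$. If there is such a $y$, then $j\circ t\in M$. If $j\circ t\in M$, we obtain $y$ by extending $(j\circ t)\circ(j\res\mu)^{-1}$ to all of $j(\mu)$ inside $M$.
\end{proof}

\subsection{Strongness}\label{ssec:strong}

\begin{definition}[\cite{AS}]
Let $\AAA_0\cup\AAA_1$ be an antichain, partitioned in two. The pair $\ap{\AAA_0,\AAA_1}$ is \emph{split} on $O_b$ iff there are disjoint $B_0,B_1\subseteq O_b$ with $A\leq B_n$ whenever $A\in\AAA_n$.

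The system $\SS$ is \emph{${<}\gamma$-splitting} iff, given $\mu<\gamma$ and partitioned maximal antichains $\AAA_{\alpha0}\cup\AAA_{\alpha1}$ for $\alpha<\mu$, there are densely many $B$ such that all the pairs $\ap{\AAA_{\alpha0}\res B,\AAA_{\alpha1}\res B}$ are split on a single $O_b$.
\end{definition}

\begin{theorem}[Audrito, Steila, Viale]\label{thm:main}
Let $\SS$ be a $\CCC$-system of filters such that, for every $\mu<\gamma$, $\CCC$ has a domain of size at least $|\mu|$. Then the ultrapower contains $\PPP^{V^\SS}(\mu)$ for all $\mu<\gamma$ iff $\SS$ is ${<}\gamma$-splitting.
\end{theorem}
\begin{proof}
Fix $0<\mu<\gamma$. For $t:\mu\to2$ we have $j\circ t=t$. So by Lemmas \ref{lem:restriction} and \ref{lem:readable}, $M$ contains $\PPP^{V[G]}(\mu)$ iff every $t:\mu\to2$ in $V[G]$ is readable.

A sequence of partitioned maximal antichains $\AAA_{\alpha0}\cup\AAA_{\alpha1}$ determines a name $\dot t$ for such a function, by letting the members of $\AAA_{\alpha n}$ force $\dot t(\alpha)=n$. Up to forced equality, every name for a function from $\mu$ to $2$ arises in this way. Since the antichains are maximal, a condition $B$ forces that a given table $w$ reads $\dot t$ iff
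\[
A\wedge B\leq W_{\alpha,n}\qquad\text{for all }\alpha<\mu,\ n<2,\ A\in\AAA_{\alpha n}.
\]
This says that the columns of $w$ split the pairs $\ap{\AAA_{\alpha0}\res B,\AAA_{\alpha1}\res B}$. Two disjoint subsets of $O_b$ can be enlarged to a partition, so such a table exists iff these pairs are split on a single $O_b$. Hence $\dot t$ is forced to be readable iff this happens for densely many $B$.
\end{proof}

Let us compare the hypothesis with ${<}\gamma$-directedness. Suppose that $\CCC$ is ${<}\gamma$-directed, and let $Z=\bigcup\CCC$ and $\mu<\gamma$. Every subset of $Z$ of size at most $|\mu|$ is a domain, being a union of singletons. So the hypothesis holds unless $\CCC=\PPP(Z)$ and $|Z|^+<\gamma$. This degenerate case has to be excluded, as it implicitly is in \cite{AS}.

\begin{example}\label{ex:size}
Let $U$ be a normal measure on $\kappa$ and let $\CCC=\PPP(\kappa)$, which is ${<}\gamma$-directed for all $\gamma$. Let $F_a$ be the image of $U$ under the map $\alpha\mapsto\id\res(a\cap\alpha)$. Fineness and compatibility are clear. A regressive function sends $\id\res(a\cap\alpha)$ to an ordinal below $\alpha$, so normality follows from that of $U$.

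Each $F_a$ is an ultrafilter, hence the forcing is trivial and the system is ${<}\gamma$-splitting for all $\gamma$. Its ultrapower is $\Ult(V,U)$, which does not contain $U$ (see \cite[Proposition 5.7]{kanamori}). It therefore omits any subset of $2^\kappa$ coding $\trcl(\{U\})$, and the equivalence fails for $\gamma=(2^\kappa)^+$.
\end{example}

\subsection{Closure}\label{ssec:closure}

We now allow tables with arbitrary entries. Recall that $M$ is \emph{${<}\gamma$-closed} iff every $s:\mu\to M$ in $V[G]$ with $\mu<\gamma$ belongs to $M$.

\begin{definition}[\cite{AS}]
An antichain is \emph{guessed} on $O_b$ iff its members can be represented by pairwise disjoint subsets of $O_b$. The system $\SS$ is \emph{${<}\gamma$-guessing} iff, given $\mu<\gamma$ and maximal antichains $\AAA_\alpha$ for $\alpha<\mu$, there are densely many $B$ such that all the $\AAA_\alpha\res B$ are guessed on a single $O_b$.
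\end{definition}

\begin{theorem}[{\cite[Theorem 3.28]{AS}}]\label{thm:closure}
Let $\lambda$ be inaccessible and $\gamma\leq\lambda$. Let $\SS$ be a $\CCC$-system of filters, with $\CCC$ ${<}\lambda$-directed of length $\lambda$. Then the ultrapower is ${<}\gamma$-closed iff $\SS$ is ${<}\gamma$-guessing.
\end{theorem}
\begin{proof}
By inaccessibility, $|O_b|<\lambda$ for all $b\in\CCC$ and $|\bigcup\CCC|\geq\lambda$. So there are domains of every size below $\lambda$, and Lemmas \ref{lem:restriction} and \ref{lem:readable} apply to all $\mu<\gamma$. We show that both properties are equivalent to the following.
\begin{itemize}
\item[$(*)$] It is forced that every $t:\mu\to D$, with $0<\mu<\gamma$ and $D\in V$, is readable.
\end{itemize}

\emph{Guessing.} Given a name $\dot t$, let $\AAA_\alpha$ be a maximal antichain deciding $\dot t(\alpha)$. Suppose that the $\AAA_\alpha\res B$ are guessed on $O_b$. Let $w(f)(\alpha)$ be the value of $\dot t(\alpha)$ forced by $A\in\AAA_\alpha$ if $f$ lies in the representative of $A\wedge B$, and be arbitrary if there is no such $A$. Then $B$ forces that $w$ reads $\dot t$. So guessing implies $(*)$.

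Conversely, given maximal antichains $\AAA_\alpha$, let $\dot t(\alpha)$ name the member of $\AAA_\alpha$ which is in $G$. By $(*)$, densely many $B$ force that some fixed table $w$ reads $\dot t$. We may place $B$ and $w$ on the same $O_b$. For $A\in\AAA_\alpha$, $B$ forces that $W_{\alpha,A}\in G$ iff $A\in G$. Hence the disjoint sets $B\cap W_{\alpha,A}$ represent the conditions $A\wedge B$.

\emph{Closure.} If $M$ is ${<}\gamma$-closed it contains each $j\circ t$, which gives $(*)$. Assume now $(*)$, and let $s:\mu\to M$ be in $V[G]$. Choose pairs $t(\alpha)=\ap{a_\alpha,u_\alpha}$, with $u_\alpha:O_{a_\alpha}\to V$ in $V$, such that $s(\alpha)=[u_\alpha]$. The range of $t$ is contained in a set $D\in V$ of pairs of this kind. Let $w:O_b\to{}^\mu D$ read $t$. Since $w$ has fewer than $\lambda$ entries, some domain $c\supseteq b$ includes the first coordinates of all of them. For $f\in O_c$ and $\alpha<\mu$ put
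\[
v(f)(\alpha)=u(f\res a),\qquad\text{where }\ap{a,u}=w(f\res b)(\alpha).
\]
On $W_{\alpha,t(\alpha)}\in G$ the function $f\mapsto v(f)(\alpha)$ agrees with $u_\alpha$, so $[v](j(\alpha))=s(\alpha)$. Thus $s=[v]\circ(j\res\mu)\in M$.
\end{proof}

\subsection{Lifting through a ${<}\kappa$-cc forcing}\label{ssec:lifting}

Let $\CC$ be a complete boolean algebra. A function $u:O_a\to\CC$ can also be read in two ways: it represents an element of $j(\CC)$, and it defines a $\CC$-name for a subset of $O_a$. This gives a quick proof of the theorem used in \cite{AS} to make generic large cardinals small.

That theorem extends results of Kakuda \cite{kakuda}, Magidor \cite{magidor} and Claverie \cite{claverie}, and is a form of Foreman's Duality Theorem \cite{duality} (see also \cite{codycox, eskew}). The names $\dot A_u$ below are used in \cite{AS} and \cite{eskew} to show that a map from one iteration to the other has dense image. Starting from them leaves only a kernel to compute, in place of the preservation of order and incompatibility.

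We view a two-step iteration as the boolean algebra of names for elements of the second factor, modulo forced equality. In $V^\CC$, let $\SS^\CC$ consist of the filters generated by the $F_a$. They concentrate on the ground model spaces $O_a$, so we regard them as filters on those spaces. They are compatible, since $\pi_{ba}[B]\in F_a$ whenever $B\in F_b$. Hence they define a forcing and an ultrapower as in Section \ref{sec:systems}. If $M$ is ill-founded, $M[H]$ below stands for the quotient of $M^{j(\CC)}$ by $H$.

\begin{theorem}[{\cite[Theorem 3.12]{AS}}]\label{thm:lifting}
Let $j:V\to M\subseteq V^\BB$ be elementary with critical point $\kappa$, and let $\CC\in V$ be a ${<}\kappa$-cc complete boolean algebra.
\begin{enumerate}
\item $\CC$ embeds completely into $\BB\ast j(\CC)$, and $j$ lifts to $j^\CC:V^\CC\to M^{j(\CC)}$.
\item If $\BB=\SS$ is a $\CCC$-system of filters and $j$ is its ultrapower map, then $\CC\ast\SS^\CC\cong\SS\ast j(\CC)$, and $j^\CC$ is the ultrapower map of $\SS^\CC$.
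\end{enumerate}
\end{theorem}
\begin{proof}
The first part is the standard lifting argument. If $\AAA\subseteq\CC$ is a maximal antichain, then $j[\AAA]=j(\AAA)$ is maximal in $j(\CC)$. So $p\mapsto j(p)$ is a complete embedding, and $K=j^{-1}[H]$ is generic whenever $G\ast H$ is. The map $\sigma^K\mapsto j(\sigma)^H$ is well defined and elementary, because $j$ preserves boolean values.

For the second part, notice that $I_a$ is ${<}\kappa$-complete. Indeed, $N\subseteq O_a$ is in $I_a$ iff it is forced that $[\id\res O_a]\notin j(N)$, and $j$ commutes with unions of fewer than $\kappa$ sets.

Let $R$ be the direct limit of the algebras of functions $u:O_a\to\CC$, with pointwise operations. Let $\dot A_u$ be the $\CC$-name for $\{f\in O_a:u(f)\in\dot K\}$. We have two homomorphisms:
\[
e_1:R\to\CC\ast\SS^\CC,\quad u\mapsto\dot A_u;\qquad\qquad e_2:R\to\SS\ast j(\CC),\quad u\mapsto[u]_{\dot G}.
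\]

\emph{They have the same kernel.} By \L o\'s's Theorem, $e_2(u)=\0$ iff $u$ vanishes outside a set in $I_a$. On the other hand, $e_1(u)=\0$ iff $\dot A_u$ is forced to be covered by some set in $I_a$. By the chain condition and completeness a single $N\in I_a$ then suffices, and $\dot A_u$ is forced to be covered by $N$ iff $u$ vanishes outside $N$.

\emph{They have dense images.} A nonzero element of $\CC\ast\SS^\CC$ is forced by some $p>\0$ to be a positive set $\dot A\subseteq O_a$, for a fixed $a$. If $u(f)=p\wedge\Qp{\check f\in\dot A}$, then $e_1(u)$ is nonzero and below that element. A nonzero element of $\SS\ast j(\CC)$ is forced by some positive $A\subseteq O_a$ to be $[u]\neq\0$, for a fixed $u:O_a\to\CC$. If we reset $u$ to $\0$ outside $A$, then $e_2(u)$ is nonzero and below that element.

Therefore $e_1(u)\mapsto e_2(u)$ is an isomorphism between dense subalgebras. For corresponding generic filters $K\ast G'$ and $G\ast H$ we have
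\begin{equation}\label{eq:generics}
\dot A_u^K\in G'\iff[u]_G\in H.
\end{equation}
Taking $u$ constant shows that $K=j^{-1}[H]$.

Finally, consider the functions $\tau:O_a\to V^\CC$ in $V$. The maps $\tau^K:f\mapsto\tau(f)^K$ exhaust the functions on $O_a$ in $V[K]$, while the classes $[\tau]_G$ exhaust the $j(\CC)$-names of $M$. Given a formula $\phi$, let $u(f)=\Qp{\phi(\tau_1(f),\dots,\tau_n(f))}$. By \L o\'s's Theorem on each side, \eqref{eq:generics} becomes
\[
\Ult(V[K],G')\models\phi\big([\tau_1^K]_{G'},\dots,[\tau_n^K]_{G'}\big)\iff M[H]\models\phi\big([\tau_1]_G^H,\dots,[\tau_n]_G^H\big).
\]
So $[\tau^K]_{G'}\mapsto[\tau]_G^H$ is an isomorphism of $\Ult(V[K],G')$ onto $M[H]$. Taking $\tau$ constant shows that it carries the ultrapower map to $j^\CC$.
\end{proof}

\section{Conclusions and open problems}

Fineness, normality and the size of the domains enter the proof of Theorem \ref{thm:main} only through Lemma \ref{lem:restriction}. The rest of the argument, together with \eqref{eq:transpose}, gives the meaning of splitting for an arbitrary system. Namely, $\SS$ is ${<}\gamma$-splitting iff it is forced that every subset of every $\mu<\gamma$ has the form $\{\alpha<\mu:j(\alpha)\in Y\}$ for some $Y\in M$.

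When $j\res\mu\notin M$, this may differ from containing the subsets of $\mu$, as in Example \ref{ex:size}. Ideal extenders have only finite domains, so Lemma \ref{lem:restriction} says nothing about them for infinite $\mu$. They are outside the scope of the theorem both here and in \cite{AS}, which suggests the following.

\begin{question}
Is there an equally simple condition on antichains which characterizes the ideal extenders whose ultrapower contains $\PPP^{V[G]}(\mu)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS}
G. Audrito and S. Steila, \emph{Generic large cardinals and systems of filters}, J. Symb. Log. \textbf{82} (2017); arXiv:1511.05326.

\bibitem{claverie}
B. Claverie, \emph{Ideals, ideal extenders and forcing axioms}, Ph.D. thesis, Universit\"at M\"unster, 2010.

\bibitem{codycox}
B. Cody and S. Cox, \emph{Indestructibility of generically strong cardinals}, Fund. Math. \textbf{232} (2016); arXiv:1403.6398.

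\bibitem{eskew}
M. Eskew, \emph{Some mutually inconsistent generic large cardinals}, RIMS K\^oky\^uroku \textbf{1949} (2015), 23--33; arXiv:1901.01143.

\bibitem{foreman}
M. Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, 2010, pp. 885--1147.

\bibitem{duality}
M. Foreman, \emph{Calculating quotient algebras of generic embeddings}, Israel J. Math. \textbf{193} (2013), 309--341.

\bibitem{jech}
T. Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{kakuda}
Y. Kakuda, \emph{On a condition for Cohen extensions which preserve precipitous ideals}, J. Symb. Log. \textbf{46} (1981), 296--300.

\bibitem{kanamori}
A. Kanamori, \emph{The higher infinite}, second ed., Springer, 2003.

\bibitem{larson}
P. Larson, \emph{The stationary tower}, University Lecture Series, vol. 32, Amer. Math. Soc., 2004.

\bibitem{magidor}
M. Magidor, \emph{Precipitous ideals and $\Sigma^1_4$ sets}, Israel J. Math. \textbf{35} (1980), 109--134.

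\end{thebibliography}

\end{document}
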